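# Corrections to quantum critical scaling in the repulsive one-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum critical pressure of the repulsive Hubbard chain is known at its leading order $T^{3/2}$. Starting from Takahashi's equations, we determine it through the next order at every critical point and for every $U>0$, with a remainder bound that is uniform across the quantum critical crossover. The correction to scaling is that of a quantum gas of hard rods. The rod length is positive at the magnetic transitions and negative at the Mott transition. We give it in closed form on the magnetic critical lines, at the quadruple point and at both zero-field transitions. At nonzero field the expansion continues to all orders in $T^{1/2}$, without logarithms. In a weak field the spin contribution is a multiple of the Heisenberg chain pressure up to power-law errors, also across the Mott transition. We also prove that the double occupancy has two minima in temperature at large $U$ just below the saturation field.

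## I. Introduction

The Hubbard chain is the basic solvable model of correlated electrons. Lieb and Wu [1] found its ground state. Its thermodynamics is described by Takahashi's thermodynamic Bethe ansatz (TBA) [2–4] or by the quantum transfer matrix [5]. The ground state has five phases, separated by lines of quantum phase transitions (QPTs).

Pâţu, Klümper and Foerster [6] studied six of these QPTs numerically at $U=4$ and found the exponents $z=2$ and $\nu=1/2$. They derived the scaling function for the transitions out of the vacuum and fitted it for the others. They also observed a logarithmic singularity of the susceptibility at all fillings, and two minima of the double occupancy at large $U$ near saturation.

Luo, Pu and Guan [7,8] then derived from the TBA the leading scaling function on all five critical lines, and studied the neighborhood of the quadruple point in detail. Their scaling forms add the $T^2$ term of the background Luttinger liquid to a free-fermion term of order $T^{3/2}$. For the susceptibility, Bortz and Sirker [9] obtained the leading logarithms from field theory and fixed their scale at $T=0$ by the Bethe ansatz.

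In this paper we show that the interaction between the critical particles produces another term of order $T^2$, as large as the Luttinger term, and we compute it on the whole critical set. Terms of this shape are known for one-component systems [10,11]. In the Hubbard chain the interaction is dressed by a second gapless component, and at zero field by infinitely many strings. We also prove that the dispersion is quadratic at every critical point, so that $z=2$ and $\nu=1/2$ for all $U>0$.

As in Refs. [3,7,8], we take Takahashi's equations as the exact thermodynamics of the model. All estimates below are proved from them. Only Eq. (25) uses in addition a field-theoretic result, due to Lukyanov [12]. Decimal values are evaluations of closed formulas or are quoted from the literature.

Sections II–IV introduce the model and its equations at zero and finite temperature. Section V treats the QPTs at nonzero field, Sect. VI the weak-field regime, and Sect. VII the double occupancy. Three appendices contain the technical proofs.

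## II. The Hubbard model

With unit hopping the Hamiltonian is

$$
\mathcal H=-\sum_{j,a}(c^\dagger_{j+1,a}c_{j,a}+{\rm h.c.})+U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12)-\sum_j[\mu(n_{j\uparrow}+n_{j\downarrow})+H(n_{j\uparrow}-n_{j\downarrow})].
$$

We set $u=U/4>0$ and, by symmetry, take $\mu\le0$ and $H\ge0$. The pressure $p$ is minus the grand potential per site. It is convex in $\mu$, $H$ and $u$.

We use the kernels

$$
a_n(\lambda)=\frac{nu/\pi}{n^2u^2+\lambda^2},\qquad s(\lambda)=\frac1{4u\cosh(\pi\lambda/2u)},\qquad R=s*a_1 .
$$

They are positive, even and decreasing in $|\lambda|$, with $\int s=\int R=\frac12$ and $R(0)=\ln2/(2\pi u)$. With $a_0=\delta$,

$$
s*(a_{n-1}+a_{n+1})=a_n,\qquad(\delta+a_2)*(\delta-R)=\delta. \tag{1}
$$

Let $B(\lambda)=2\sqrt{1-\lambda^2}$ on $[-1,1]$ and $B=0$ elsewhere, and put

$$
F(z)=T\ln(1+e^{z/T}),\qquad \mathcal P(x)=\frac1{2\pi}\int_{-\infty}^\infty\ln(1+e^{x-k^2})\,dk .
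$$

At $T=0$, $F(z)=z_+=\max(z,0)$. We have $0\le F'\le1$ and $F''\le F'/T$. For any $\tau\ge T$,

$$
F'(z)\le e^{z/\tau},\qquad F(z)\le\tau e^{z/\tau}. \tag{2}
$$

The norm $\|\cdot\|$ is the supremum norm, and $c,C$ are positive constants.

## III. Thermodynamics at zero temperature

Collect the dressed energies and root densities into pairs $e=(\kappa(k),\varepsilon(\lambda))$ and $\varrho=(\rho(k),\sigma(\lambda))$, and let $q$ denote either rapidity. Define

$$
(\mathsf Kf)_c(k)=-(a_1*f_s)(\sin k),\qquad(\mathsf Kf)_s(\lambda)=(a_2*f_s)(\lambda)-\int_{-\pi}^\pi\cos k\,a_1(\lambda-\sin k)f_c(k)\,dk .
$$

If $\Theta$ is the indicator of $\{e<0\}$, the ground state equations [1,4] are

$$
e+\mathsf K\Theta e=e^0\equiv(-2\cos k-\mu-2u-H,\ 2H),\qquad\varrho+\mathsf K^{T}\Theta\varrho=(1/2\pi,\ 0). \tag{3}
$$

In the vacuum, $e=e^0$ and $\rho=1/2\pi$. Elsewhere we have the following result, proved in Appendix A. Positivity of the densities is due to Lieb and Wu [13], whose method we adapt to the dressed energies.

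**Lemma 1.** *Outside the vacuum, $\rho>0$ and $\sigma>0$. Moreover $\varepsilon'(\lambda)>0$ for $\lambda>0$, $\varepsilon''(0)>0$, and $\kappa'(k)\ge c\sin k$ on $[0,\pi]$, with $c$ depending only on $u$.*

The Fermi seas are therefore intervals $|k|<Q$ and $|\lambda|<A$. A zero of $e$ is of one of two kinds:

- a *Fermi point* $\pm q_F$, which is a simple zero, with velocity $v_F=e'(q_F)/2\pi\varrho(q_F)$;
- a *critical edge* $k=0$, $k=\pi$ or $\lambda=0$, which is exactly a double zero.

As in Ref. [6], the phases are the vacuum (I), the polarized metal (II), the polarized insulator (III), the partially polarized metal (IV) and the Mott insulator (V). The critical edge is $k=0$ on the line I–II, $k=\pi$ on II–III and IV–V, and $\lambda=0$ on II–IV and V–III. The last line is $H=H_0\equiv2\sqrt{1+u^2}-2u$. Both $k=\pi$ and $\lambda=0$ are critical at the quadruple point $H=H_0$, $\mu=2-2u-H_0$.

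At $H=0$ the Mott transition lies at $\mu=\mu_-<0$ [1]. There Appendix A gives $2\pi\rho(\pi)=S_{1/2}$ and $-\kappa''(\pi)=2S_{3/2}$, with

$$
S_{1/2}=\frac2u\sum_{j\ge0}K_0(z_j),\qquad S_{3/2}=\frac2u\sum_{j\ge0}z_jK_1(z_j),\qquad z_j=\frac{(2j+1)\pi}{2u}. \tag{4}
$$

Here and below $K_n$ and $I_n$ are modified Bessel functions.

## IV. Thermodynamics at finite temperature

Both infinite families of strings obey the same recursion. For a bounded source $f\ge0$ and a field $H\ge0$ it reads

$$
E_n=F(\hat E_n),\quad\hat E_n=s*(E_{n-1}+E_{n+1})\quad(n\ge1),\qquad E_0=f, \tag{5}
$$

with $E_n/n\to2H$ uniformly. We write $\Psi_H[f]=s*E_1$.

In the notation of Ref. [4], Chap. 5, set $\kappa=T\ln\zeta=-2\cos k-w(\sin k)$ and $\varepsilon=T\ln\eta_1$. The two families are $E_n=T\ln(1+\eta_{n+1})$ and $E_n'=T\ln(1+\eta'_n)$. Takahashi's equations become

$$
\begin{aligned}
w&=2u+2R*B+s*D-\Psi_{|\mu|}[2B-G], & G&=F(w+B)-F(w-B),\\
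\varepsilon&=-s*G+\Psi_H[D], & D&=F(\varepsilon).
\end{aligned} \tag{6}
$$

Only the values of $w$ on $[-1,1]$ are needed. The pressure has two equivalent forms,

$$
p=-u+\int_{-\pi}^\pi F(-\kappa)\frac{dk}{2\pi}+\sum_{n\ge1}\int\varpi_nF(-\hat E'_n)\,d\lambda, \tag{7}
$$

$$
p=p_{\rm hf}+\mu+\int_{-\pi}^\pi\rho_0F(\kappa)\,dk+\int\sigma_0D\,d\lambda. \tag{8}
$$

Here $\varpi_n=\pi^{-1}{\rm Re}\,[1-(\lambda-inu)^2]^{-1/2}$ are probability densities. The quantities $p_{\rm hf}$, $\rho_0$ and $\sigma_0(\lambda)=\int s(\lambda-\sin k)\,dk/2\pi$ belong to the ground state at $\mu=H=0$.

Appendix B proves the following properties of the recursion.

**Lemma 2.** *Equation (5) has a unique solution. With $h=H/T$:*

*(a) $\hat E_n\ge2nH$ and $0\le\Psi_H[f]-H-R*f\le T\ln(1+e^{-2h})$.*

*(b) Under a change $\delta f$ of the source, $\|\delta\Psi_H\|\le\|s*\delta f\|$ and $\|\delta E_n\|\le\|\delta f\|$.*

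*(c) If $h\ge1$, then $\|\delta\Psi_H-R*\delta f\|\le2e^{-2h}\|\delta f\|$.*

*(d) Let $h\le1$. Let $f_0,f_1,\tilde f_0,\tilde f_1$ take values in $[0,MT]$, with $\|f_1-f_0\|,\|\tilde f_1-\tilde f_0\|\le MTh^2$ and $\|f_i-\tilde f_i\|\le\eta$. Then $\|\Psi_H[f_0]-\Psi_0[f_0]\|\le C_MTh^2$, and*

$$
\|\Psi_H[f_1]-\Psi_H[\tilde f_1]-\Psi_0[f_0]+\Psi_0[\tilde f_0]\|\le\tfrac12\|f_1-\tilde f_1-f_0+\tilde f_0\|+C_Mh^2\eta .
$$

We draw three consequences.

*Stability.* The function $G$ is supported in $[-1,1]$ and obeys $|\delta G|\le|\delta w|$. By (b), the right side of (6) is a contraction in $(w,\varepsilon)$, with constant $\frac12+\int_{-1}^1s<1$. Its fixed point is unique and even. Let $e_*$ be the solution at $(\mu_*,H_*)$ and $T=0$. Inserting it into (6) and using (a) gives

$$
\|e-e_*\|\le C\tau,\qquad\tau=T+|\delta\mu|+|\delta H|, \tag{9}
$$

where $\delta\mu=\mu-\mu_*$ and $\delta H=H-H_*$.

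*Gapped strings.* By (a), up to $O(e^{-c/T})$,

$$
w=\mu+2u+R*G+s*D\quad(\mu\le-c),\qquad\varepsilon=H-s*G+R*D\quad(H\ge c). \tag{10}
$$

For $\mu\le-c$ the sum in (7) is also exponentially small. Substituting $D=\varepsilon+F(-\varepsilon)$ and using (1) turns the pair (10) into

$$
e=e^0+\mathsf KF(-e)+O(e^{-c/T}). \tag{11}
$$

At $T=0$, Eqs. (10) and (11) are exact for all $\mu\le0$ and $H\ge0$, and reproduce (3).

*Mott plateau.* Let $\mu_-/2\le\mu\le0$. Since $s*D\ge0$, the $T=0$ equations are solved with $G=2B$ and $\kappa\le\mu_-/2$ for every $H$. By (9), $2B-G$ and $F(\kappa)$ are $O(e^{-c/T})$. To this accuracy,

$$
\varepsilon=-2s*B+\Psi_H[D],\qquad p=p_{\rm hf}+\mu+\int\sigma_0D, \tag{12}
$$

so $p-\mu$ does not depend on $\mu$.

## V. Quantum critical behaviour

Fix $(\mu_*,H_*)$ with $H_*>0$. In this section $\Theta$ and $\varrho$ refer to its ground state, which has pressure $p_*$, density $n_*$ and spin density $m_*$. Define

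$$
\bar e=(1+\mathsf K\Theta)^{-1}e^0(\mu,H),\qquad\mathsf K^{\rm dr}=(1+\mathsf K\Theta)^{-1}\mathsf K .
$$

The function $\bar e$ is affine in $(\mu,H)$ and equals $e_*$ at the reference point. For each critical edge $q_i$ let $\varsigma_i={\rm sgn}\,e_*''(q_i)$ and

$$
y_i=-\varsigma_i\bar e(q_i),\qquad\mathcal A_i=\frac{2\pi\varrho(q_i)}{\sqrt{|e_*''(q_i)|/2}},\qquad\ell_{ij}=\frac{\varsigma_i\mathsf K^{\rm dr}(q_i,q_j)}{\varrho(q_j)} . \tag{13}
$$

Put $P_i(y)=\mathcal A_iT^{3/2}\mathcal P(y/T)$. The regular part of the pressure is

$$
p_r=p_*+n_*\delta\mu+2m_*\delta H+\sum_{q_F>0}\left[\frac{\pi T^2}{6v_F}+\frac{\bar e(q_F)^2}{2\pi v_F}\right].
$$

**Theorem 1.** *For every $u>0$, as $\tau\to0$ with arbitrary ratios of $T$, $\delta\mu$ and $\delta H$,*

$$
p=p_r+\sum_iP_i\Big(y_i-\sum_j\ell_{ij}P_j(y_j)\Big)+O(\tau^{5/2}). \tag{14}
$$

*For bounded $\delta\mu/T$ and $\delta H/T$, the pressure has an asymptotic expansion to all orders in integer powers of $T^{1/2}$, with coefficients smooth in these ratios.*

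Replacing $y$ by $y-\ell P$ is the excluded-volume rule for hard rods of length $\ell$. For one critical edge and bounded $\delta\mu/T$, $\delta H/T$, Eq. (14) gives, with $x=y/T$,

$$
p=p_r+\mathcal AT^{3/2}\mathcal P(x)-\ell\mathcal A^2T^2\,\mathcal P(x)\mathcal P'(x)+O(T^{5/2}). \tag{15}
$$

The second term gives $z=2$ and $\nu=1/2$ and agrees with Refs. [7,8]. The third is the leading correction to scaling. By convexity, the full asymptotic series may be differentiated once in $\mu$ or $H$.

*Proof.* If $\mu_*=0$, we use (12) to move it to $\mu_-/4$. So we may assume (11).

*Step 1: exact rearrangement.* The operator $\mathsf K\Theta$ is compact on bounded continuous functions. A null vector of $1+\mathsf K\Theta$ has $\kappa=-w(\sin k)$. Reversing the passage from (10) to (11) shows that it satisfies $w=R*G+s*D$ and $\varepsilon=-s*G+R*D$, with $|G|\le|w|1_{[-1,1]}$ and $|D|\le|\varepsilon|$. It vanishes by the contraction estimate. Hence $1+\mathsf K\Theta$ is invertible, and $\mathsf K^{\rm dr}$ is a bounded operator with a smooth bounded kernel.

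Put $\varsigma=1-2\Theta$ and $r=F(-e)+\Theta e=F(-\varsigma e)$. Up to exponentially small terms,

$$
e=\bar e+\mathsf K^{\rm dr}r,\qquad p=p_*+n_*\delta\mu+2m_*\delta H+\langle\varrho,r\rangle . \tag{16}
$$

The first identity is (11). For the second, (3) and (7) give

$$
p+u=\langle\varrho+\mathsf K^T\Theta\varrho,F(-e)\rangle=\langle\varrho,F(-e)\rangle+\langle\Theta\varrho,e-e^0\rangle=\langle\varrho,r\rangle-\langle\Theta\varrho,e^0\rangle .
$$

*Step 2: localization.* By (2) and (9),

$$
r\le C\tau e^{-|e_*|/\tau},\qquad F'(-\varsigma e)\le Ce^{-|e_*|/\tau}. \tag{17}
$$

Thus $r$ is uniformly exponentially small outside fixed neighborhoods of the zeros of $e_*$. By Lemma 1 its integral is $O(\tau^2)$ near a Fermi point and $O(\tau^{3/2})$ near a critical edge. In particular $e=\bar e+O(\tau^{3/2})$.

*Step 3: Fermi points.* With $\xi=q-q_F$,

$$
e=e_*'(q_F)\xi+\bar e(q_F)+O(\xi^2+\tau|\xi|+\tau^{3/2}).
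$$

The remainder enters $r$ with weight at most $Ce^{-c|\xi|/\tau}$, so it contributes $O(\tau^{5/2})$. Freezing $\varrho$ at $q_F$ costs $O(\tau^3)$. The identity

$$
\int_0^\infty[F(-z-b)+F(-z+b)]\,dz=\frac{\pi^2T^2}6+\frac{b^2}2,
$$

applied at $\pm q_F$, gives the sum in $p_r$.

*Step 4: critical edges.* Let $M_i$ be $\varrho(q_i)$ times the integral of $r$ near $q_i$. Since $\varrho$ is even about $q_i$, this neighborhood contributes $M_i+O(\tau^{5/2})$ to $\langle\varrho,r\rangle$. The functions $e_*$ and $\bar e$ are also even about $q_i$. With $\xi=q-q_i$, Eqs. (16) and (17) give

$$
-\varsigma_ie=y_i-\sum_j\ell_{ij}M_j-\tfrac12|e_*''(q_i)|\xi^2+O(\tau^2+\tau^{3/2}|\xi|+\tau\xi^2+\xi^4).
$$

The remainder now has weight $Ce^{-c\xi^2/\tau}$. Integration yields

$$
M_i=P_i\Big(y_i-\sum_j\ell_{ij}M_j\Big)+O(\tau^{5/2}).
$$

On arguments of size $O(\tau)$ we have $P_i'=O(\tau^{1/2})$. Hence $M_j=P_j(y_j)+O(\tau^2)$, and substituting this once proves (14).

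*Step 5: all orders.* Let $\tau=O(T)$, and suppose that

$$
e=e_*+\sum_{j=2}^NT^{j/2}f_j+O(T^{(N+1)/2})
$$

with smooth bounded $f_j$. This holds for $N=2$. By (17), replacing $e$ by the truncated sum changes $\mathsf K^{\rm dr}r$ and $\langle\varrho,r\rangle$ by $O(T^{(N+2)/2})$.

For the truncated sum, set $\xi=T^{1/2}\xi'$ near an edge and $\xi=T\xi'$ on each side of a Fermi point. The integrands become smooth in $T^{1/2}$ and in the ratios $\delta\mu/T$, $\delta H/T$. Their derivatives are bounded by polynomials in $\xi'$ times $e^{-c\xi'^2}$ or $e^{-c|\xi'|}$. Taylor's formula expands both integrals in powers of $T^{1/2}$. Equation (16) then gives the hypothesis for $N+1$, and the expansion of $p$. ∎

### A. QPTs into the fully polarized phases

On the lines II–IV and V–III we have $A=0$, $\rho=1/2\pi$ and $\kappa'=2\sin k$. Therefore

$$
\sigma(0)=\frac u{\pi^2}\int_0^Q\frac{dk}{u^2+\sin^2k},\qquad\varepsilon''(0)=\frac{8u}\pi\int_0^Q\frac{\sin^2k\,dk}{(u^2+\sin^2k)^2},
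$$

and $\mathsf K^{\rm dr}(0,0)=a_2(0)-\int_{-\sin Q}^{\sin Q}a_1^2\,d\lambda$.

Define $\varphi=\arctan(u^{-1}\sin Q)$. Define $\psi\in(0,\pi]$ as the continuous solution of $\tan\psi=\sqrt{1+u^{-2}}\tan Q$. The same substitution for $k$ evaluates the first two integrals:

$$
\sigma(0)=\frac{\psi}{\pi^2\sqrt{1+u^2}},\qquad\frac{\varepsilon''(0)}2=\frac{2\psi-\sin2\psi}{\pi(1+u^2)^{3/2}} .
$$

Equation (13) becomes

$$
y=\frac{2\varphi}\pi(\delta\mu+\delta H)-2\delta H,\qquad\mathcal A=\frac{2\psi(1+u^2)^{1/4}}{\sqrt{\pi(2\psi-\sin2\psi)}},\qquad\ell=\frac{\sqrt{1+u^2}}{2u}\,\frac{\pi-2\varphi-\sin2\varphi}\psi . \tag{18}
$$

The length $\ell$ is always positive. On V–III, where $Q=\pi$,

$$
y=2(H_0-H),\qquad\mathcal A=\sqrt2\,(1+u^2)^{1/4},\qquad\ell=\frac{\sqrt{1+u^2}}{2u}. \tag{19}
$$

At the II–IV point of Ref. [6] ($U=4$, $H=0.1$, $\mu=-3.429$), Eq. (18) gives $\partial_\mu y=0.409$, $\mathcal A=1.28$ and $\ell=0.63$. The fit there gave $b=0.4$ for the first number and $ab=1.24$ for the second. At $x=0$ the correction changes the coefficient of $T^2$ from the Luttinger value $0.350$ to $0.312$. On V–III at $U=4$ we find $\mathcal A=1.68$, against the fitted $|ab|=1.6$.

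### B. Charge transitions and the quadruple point

On I–II and II–III we have $A=0$, so $\mathcal A=1$ and $\ell=0$, as expected for polarized fermions.

On the Mott line IV–V we have $Q=\pi$. The integral of $\cos k$ times any function of $\sin k$ then vanishes, and the equation for $\mathsf K^{\rm dr}$ gives

$$
\ell=-\frac{\langle a_1,(1+\hat a_2)^{-1}a_1\rangle_{L^2(-A,A)}}{\rho(\pi)}<0 . \tag{20}
$$

Here $\hat a_2$ is convolution with $a_2$ restricted to $(-A,A)$, which is a positive operator.

At the quadruple point there are holes ($h$) and magnons ($s$). Here $\mathcal A_h=1$, $y_h=-\delta\mu-\delta H$, and $\mathcal A_s$, $y_s$, $\ell_{ss}$ are given by (19). The off-diagonal dressed kernels are the bare ones, $\mp a_1(0)$. Hence

$$
\begin{aligned}
p={}&u+\mu+H+P_h\Big(y_h-\frac{\sqrt{1+u^2}}uP_s(y_s)\Big)\\
&+P_s\Big(y_s-\frac2uP_h(y_h)-\frac{\sqrt{1+u^2}}{2u}P_s(y_s)\Big)+O(\tau^{5/2}).
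\end{aligned}
$$

## VI. Thermodynamic properties in a weak magnetic field

For $H\lesssim T$ all spin strings contribute and (11) fails. We compare (6) with two simpler systems.

The first is the charge gas obtained by dropping $D$ from the first equation in (10):

$$
\kappa^c(k)=-2\cos k-\mu-2u-\int_{-\pi}^\pi\cos k'\,R(\sin k-\sin k')F(-\kappa^c(k'))\,dk' . \tag{21}
$$

Its pressure is $p_c=-u+\int F(-\kappa^c)\,dk/2\pi$ and its occupation function is $\vartheta=F'(-\kappa^c)$. Define

$$
\rho^c(k)=\frac1{2\pi}+\cos k\int_{-\pi}^\pi R(\sin k-\sin k')\,\vartheta(k')\rho^c(k')\,dk',
$$

$$
J=\frac1{2\pi u}\int_{-\pi}^\pi\cos k\,\cosh\frac{\pi\sin k}{2u}\,F(-\kappa^c)\,dk,\qquad Z=\int_{-\pi}^\pi\cosh\frac{\pi\sin k}{2u}\,\vartheta\rho^c\,dk .
$$

With $\rho^c=1/2\pi+\alpha(\sin k)\cos k$, the equation for $\alpha$ is a contraction for any $0\le\vartheta\le1$. So $\rho^c$ and $Z$ are Lipschitz functions of $\vartheta\in L^1$.

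The second system is the Heisenberg chain $J\sum\mathbf S_j\cdot\mathbf S_{j+1}-2H\sum S_j^z$. Let $\Pi_J(T,H)$ be its pressure minus the value at $T=H=0$. Its TBA equations [14] are

$$
\varepsilon^J=-2\pi uJs+\Psi_H[D^J],\qquad D^J=F(\varepsilon^J),\qquad\Pi_J=\int sD^J .
$$

Write $\chi=\partial_H^2p$ and $\chi_J=\partial_H^2\Pi_J$, both at $H=0$.

**Theorem 2.** *Let $\tau=T+H\to0$. Uniformly for $\mu$ in a compact subset of $(-2-2u,0]$,*

$$
p=p_c+Z\,\Pi_J(T,H)+O(\tau^3),\qquad\chi=Z\chi_J(T)+O(T). \tag{22}
$$

*If the subset does not contain $\mu_-$, the remainders are $O(\tau^4)$ and $O(T^2)$.*

*Proof.* The ground state at $H=0$ has $D_*=0$ and $\varepsilon_*=-s*G_*\le-cs$. So $\varepsilon\le C\tau-cs$ by (9), and likewise for $\varepsilon^J$. Put $W=e^{-cs/\tau}$. By (2), $D$ and $D^J$ are at most $C\tau W$, and the corresponding slopes $F'$ are at most $CW$. For $j\ge1$, both $\int s^jW$ and $\|s^jW\|$ are $O(\tau^j)$.

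For $|\lambda'|\le1$ the addition formula for $\cosh$ gives

$$
\tfrac12[s(\lambda-\lambda')+s(\lambda+\lambda')]=s(\lambda)\cosh\frac{\pi\lambda'}{2u}+O(s(\lambda)^3). \tag{23}
$$

First let $\mu\le\mu_-/2$. On $[-1,1]$ we have $s*D=O(\tau^2)$, so (10) gives $\kappa-\kappa^c=O(\tau^2)$. By (23), $s*G=2\pi uJs+O(\tau^2s+s^3)$.

Write $\Delta=\varepsilon-\varepsilon^J$ and $D-D^J=\theta\Delta$, where $0\le\theta\le\min(1,CW)$. Lemma 2(b) gives

$$
|\Delta|\le C(\tau^2s+s^3)+\tfrac12\|D-D^J\|.
$$

Multiplying by $\theta$, we obtain in turn

$$
\|D-D^J\|=O(\tau^3),\qquad|\Delta|\le C(\tau^3+s^3),\qquad\int s|D-D^J|=O(\tau^4). \tag{24}
$$

Next write $F(-\kappa)-F(-\kappa^c)=\bar\vartheta\,\delta w$, where $\delta w(\sin k)=\kappa^c-\kappa$. Define $\bar\rho$ and $\bar Z$ as $\rho^c$ and $Z$, with $\bar\vartheta$ in place of $\vartheta$. Up to exponentially small terms,

$$
\delta w(\lambda)=\int\cos k\,R(\lambda-\sin k)\,\bar\vartheta\,\delta w\,dk+(s*D)(\lambda).
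$$

Set $\lambda=\sin k'$ and integrate against $\bar\vartheta\bar\rho\,dk'$. The terms containing $R$ cancel by the equation for $\bar\rho$, leaving

$$
p-p_c=\int\bar\vartheta\bar\rho\,(s*D)(\sin k)\,dk=\bar Z\int sD+O(\tau^4)=\bar Z\,\Pi_J+O(\tau^4).
$$

It remains to compare $\bar Z$ with $Z$. We have

$$
\|\bar\vartheta-\vartheta\|_{L^1}\le\int F''(z)\,\big|\{k:|\kappa^c(k)+z|\le C\tau^2\}\big|\,dz .
$$

By (21), $\kappa^c$ is even, periodic and within $O(T)$ of the ground state in $C^2$. Lemma 1 therefore gives $(\kappa^c)'\ge c\sin k$ on $[0,\pi]$, so the set above has measure $O(\tau)$. Away from $\mu_-$, both band edges stay away from zero energy and the measure is $O(\tau^2)$ for $|z|\le c$. Larger $z$ contribute $O(e^{-c/T})$. Since $\Pi_J=O(\tau^2)$, both claims for $p$ follow.

For $\mu\ge\mu_-/2$, the estimates (24) hold with $G=2B$. Equations (12) and (23) then give the result directly. The claims for $\chi$ are proved in Appendix C. ∎

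### A. Susceptibility

The Heisenberg susceptibility has a logarithmic singularity [15]. In our normalization, Lukyanov's expansion (Eq. (3.20) of Ref. [12]) is

$$
\chi_J=\frac4{\pi^2J}\Big[1+\frac g2+\frac{3g^3}{32}+O(g^4)\Big],\qquad\frac1g+\frac12\ln g=\ln\frac{\sqrt{\pi/2}\,e^{\gamma_E+1/4}J}T,
$$

where $\gamma_E$ is Euler's constant.

The quantities $J$ and $Z$ differ from their $T=0$ values by $O(T^{1/2})$, which is smaller than every power of $g$. By (23), the spin velocity at $T=0$ is $v_s=\pi J/2Z$. Integrating by parts in $J$, we obtain for every nonzero filling

$$
\chi=\frac2{\pi v_s}\Big[1+\frac g2+\frac{3g^3}{32}+O(g^4)\Big],\qquad J=\frac1{\pi^2}\int_{-Q}^Q\kappa'(k)\sinh\frac{\pi\sin k}{2u}\,dk . \tag{25}
$$

This explains the observation of Ref. [6] and is consistent with the field-theoretic form of Ref. [9]. Theorem 2 shows more: the filling and the interaction enter *every* order of the logarithmic series only through $v_s$ and $J$.

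### B. QPTs at zero magnetic field

*Mott transition.* Let $y=\mu_--\mu$ and $\tau=T+H+|y|$. Equation (21) has the form (11), with kernel $-R(\sin k-\sin k')\cos k'$. At the transition $\Theta=1$, and this kernel squares to zero, so it equals the dressed kernel. Steps 1–4 of Theorem 1 apply to $p_c$ and give

$$
\mathcal A=\frac{S_{1/2}}{\sqrt{S_{3/2}}},\qquad\ell=-\frac{R(0)}{\rho(\pi)}=-\frac{\ln2}{uS_{1/2}} .
$$

Put $J_1=(4/\pi)I_1(\pi/2u)$. By (17), $J=J_1+O(\tau^{3/2})$, and

$$
Z=I_0\Big(\frac\pi{2u}\Big)-\int\cosh\frac{\pi\sin k}{2u}\,F'(\kappa^c)\rho^c\,dk=I_0\Big(\frac\pi{2u}\Big)+O(\tau^{1/2}). \tag{26}
$$

The argument for (24) gives $\Pi_J-\Pi_{J_1}=O(\tau^2|J-J_1|)$. With $P(y)=\mathcal AT^{3/2}\mathcal P(y/T)$, Theorem 2 yields

$$
p=p_{\rm hf}+\mu+I_0\Big(\frac\pi{2u}\Big)\Pi_{J_1}(T,H)+P\big(y-\ell P(y)\big)+O(\tau^{5/2}). \tag{27}
$$

At bounded $x=y/T$, insert $\kappa^c(\pi+\xi)=y-S_{3/2}\xi^2+O(T^{3/2}+\xi^4)$ into (26). The charge transition then appears as a $T^{1/2}$ singularity of the *spin* susceptibility:

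$$
\chi=\Big[I_0\Big(\frac\pi{2u}\Big)-\mathcal AT^{1/2}\mathcal P'(x)\Big]\chi_J(T)+O(T). \tag{28}
$$

For $U=4$ we find $\mathcal A=0.436$ and $\ell=-1.73$. The fit in Ref. [6] gave $0.462$. A negative $\ell$ raises the hole density at finite temperature, so the correction has the sign of this discrepancy.

*Vacuum transition.* For completeness we treat $\mu_*=-2-2u$, $H_*=0$, with $P(y)=T^{3/2}\mathcal P(y/T)$. The effective spin chain that appears here is familiar from dilute continuum gases [16].

By (2) and (9), $G\le C\tau e^{-\lambda^2/\tau}$. Put $J'=\int G/(2\pi u)=O(\tau^{3/2})$. Since $G$ is even, $s*G=2\pi uJ's+O(\tau^{5/2})$, and so $D=D^{J'}+O(\tau^{5/2})$. Equation (10) gives

$$
w(\lambda)+2=\delta\mu+J'\ln2+\Pi_{J'}+O(\tau^{5/2}+\tau\lambda^2).
$$

Hence $p+u$ and $uJ'$ both equal $P(w(0)+2)+O(\tau^{5/2})$. The function $\Pi_J$ is Lipschitz in $J$, and $\Pi_0=T\ln[2\cosh(H/T)]$. One substitution gives

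$$
p=-u+P(\delta\mu+J_0\ln2+\Pi_{J_0})+O(\tau^{5/2}),\qquad J_0=\frac{P(\delta\mu+\Pi_0)}u . \tag{29}
$$

Setting $J_0=0$ recovers the scaling function of Ref. [6]. For $\tau=O(T)$, first-order perturbation theory in $J_0$ reduces (29) to (15), with $\mathcal A=1$, $y=\delta\mu+\Pi_0$ and $\ell=-1/[4u\cosh^2(H/T)]$.

## VII. Double occupancy

At half filling, $\mu=0$, the double occupancy is $d=(1-\partial_up)/4$.

**Theorem 3.** *If $U$ is sufficiently large, then for all $H<H_0$ sufficiently close to $H_0$ the function $d(T)$ has at least two local minima.*

*Proof.* On the line V–III the estimates of Theorem 1 are locally uniform in $u$, because $Q=\pi$ and $A=0$ throughout. Vary $u$ by $O(T)$ in (15) and (19). Derivatives of convex functions converge when the limit is differentiable, so for bounded $x$

$$
d=\Big(1-\frac u{\sqrt{1+u^2}}\Big)\mathcal A\,T^{1/2}\,[\mathcal P'(x)+o(1)],\qquad x=\frac{2(H_0-H)}T .
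$$

At fixed $y>0$, the function $T^{1/2}\mathcal P'(y/T)$ has a strict minimum at $T=0.76238\,y$ [17]; see also Ref. [7]. Thus, for every $U$, $d$ has a local minimum at $T\approx1.525\,(H_0-H)$ as $H\uparrow H_0$.

For the second minimum, let $u\to\infty$ with $T=t/u$ and $H=H_0\sim1/u$. Lemma 2(a) gives $w\ge2u-T\ln2$, so (12) holds with exponentially small errors. Also

$$
2s*B=2\pi s\,[1+O(u^{-2})],\qquad\sigma_0=s\,[1+O(u^{-2})],\qquad p_{\rm hf}=u+\frac{\ln2}u+O(u^{-3}).
$$

Now replace the coupling by $uv$ at fixed $T$ and $H$. The convex function $v\mapsto u(p-uv)$ converges to the pressure of $\sum[v^{-1}(\mathbf S_j\cdot\mathbf S_{j+1}-\frac14)-2S_j^z]$ at temperature $t$. Differentiating at $v=1$ gives

$$
\lim_{u\to\infty}4u^2d=\tfrac14-\langle\mathbf S_j\cdot\mathbf S_{j+1}\rangle_t=\tfrac14+\frac3{16t}+O(t^{-2}),
$$

where the last equality is the high-temperature expansion.

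For large $u$ there are therefore $T_1<T_2$ with $\frac14>d(T_1)>d(T_2)$. These inequalities persist for $H$ near $H_0$. Since $d\to\frac14$ as $T\to\infty$, there is a local minimum above $T_1$. For $H$ close enough to $H_0$, the first minimum lies below $T_1$. ∎

## VIII. Conclusions

Equations (14), (27) and (29) give the pressure up to $O(\tau^{5/2})$ near every quantum critical point of the repulsive Hubbard chain. They show that adding a free-fermion term to a Luttinger background is incomplete at order $T^2$ on the lines II–IV, V–III and IV–V. The missing term has the universal shape $\mathcal P\mathcal P'$. Its coefficient is a length whose sign distinguishes the magnetic transitions from the Mott transition.

At nonzero field no logarithm appears at any order. At the zero-field Mott point, the logarithms of order $T^2$ are exactly those of a Heisenberg chain. The estimates hold at fixed $U>0$, and we do not claim that they are uniform as $U\to0$.

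## Appendix A: Proof of Lemma 1

On $[-1,1]$ let $\Theta_1$ and $\Theta_2$ be the indicators of $\{|w|<B\}$ and $\{w\ge B\}$. On these sets one or both momenta with $\sin k=\lambda$ are occupied. Let $\Theta_s$ be the indicator of $\{\varepsilon<0\}$. Consider the two triples

$$
(\alpha,\beta,\gamma)=(-w',\ \varepsilon',\ -B'),\qquad(\alpha,\beta,\gamma)=\big(a_1*(\Theta_s\sigma),\ \sigma,\ 1_{[-1,1]}/\pi B\big).
$$

The first is odd and the second is even. Differentiating (10) and (11) at $T=0$ for the first, and applying (1) to (3) for the second, shows that both satisfy

$$
\alpha=a_1*(\Theta_s\beta)=R*\Gamma-s*[(1-\Theta_s)\beta],\qquad\beta=s*\Gamma+R*[(1-\Theta_s)\beta],
$$

where $\Gamma=\Theta_1(\alpha+\gamma)+2\Theta_2\gamma$. In the two cases, $\kappa'(k)$ and $\rho(k)$ equal $|\cos k|\,(\gamma\pm\alpha)(\sin k)$, with the sign of $\cos k$.

All inequalities below refer to $\lambda>0$. Convolution with a positive, even, decreasing kernel preserves nonnegativity there, for functions of either parity.

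Insert the first expression for $\alpha$ into the equation for $\beta$. The resulting linear map preserves nonnegativity and has norm at most $\frac12+\int_{-1}^1s<1$. Its Neumann series gives $\alpha\ge0$ and $\beta\ge s*\Gamma$. Outside the vacuum, $\Gamma\ge0$ is not zero. Since $s'<0$ for $\lambda>0$, the claims for $\sigma$, $\varepsilon'$ and $\varepsilon''(0)$ follow. So do the claims for $\rho$ and $\kappa'$ when $|k|\le\pi/2$.

For the other half of the band, define on $(-1,1)$

$$
S_\nu(\lambda)=\sum_{n\in\mathbb Z}(-1)^n[1-(\lambda+2inu)^2]^{-\nu}.
$$

We have $R=\sum_{n\ge1}(-1)^{n+1}a_{2n}$, and $a_{2n}$ is the Poisson kernel. Hence $\gamma-2R*\gamma=S_{1/2}(\lambda)/2\pi$ in the even case, and $(\gamma-2R*\gamma)'=2S_{3/2}(\lambda)$ in the odd case.

The Fourier transforms of $(1+t^2)^{-1/2}$ and $(1+t^2)^{-3/2}$ are $2K_0(|\omega|)$ and $2|\omega|K_1(|\omega|)$. By Poisson summation, $S_\nu(\lambda)$ is the sum in (4) with an extra factor $\cosh z_j\lambda$. It is positive, so $2R*\gamma<\gamma$ on $(0,1)$.

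The second expression for $\alpha$ gives

$$
\alpha\le2R*\gamma+R*[\Theta_1(\alpha-\gamma)_+],
$$

with the bracket extended by parity. The supremum of $(\alpha-\gamma)_+$ over $(0,1)$ is thus at most half of itself, and vanishes. Therefore $\gamma-\alpha\ge\gamma-2R*\gamma$.

This lower bound depends only on $u$. It is positive on $(0,1)$, and at $\lambda=0$ it has a positive value in the even case and a positive slope in the odd case. Near $k=\pi/2$, multiplication by $|\cos k|$ leaves the positive limits $1/2\pi$ and $2$. The remaining claims follow. For $H=0$ and $Q=\pi$ we have $\alpha=2R*\gamma$, which gives (4). ∎

## Appendix B: Proof of Lemma 2

We use a maximum principle. Suppose that $z_n\ge0$, $z_n=o(n)$, and

$$
z_n\le\tfrac12t_n(z_{n-1}+z_{n+1})+b_n,\qquad0\le t_n\le1 .
$$

If $\omega_n\ge0$ satisfies the reverse inequality and $\omega_0\ge z_0$, then $z_n\le\omega_n$. Indeed, $(z_n-\omega_n)_+$ is convex, is $o(n)$ and vanishes at $n=0$.

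Applied to $\sup_\lambda(E_n-\tilde E_n)_+$, this shows that subsolutions of (5) lie below supersolutions whose source and asymptotic slope are at least as large. In particular the solution is unique.

Write $[N]=\sinh Nh/\sinh h$. Since $1+[N-1][N+1]=[N]^2$, the constants $2T\ln[n+N_0]$ solve the recursion for each $N_0\ge1$.

**(a)** By (1), $2nH+a_n*f$ is a subsolution and $2T\ln[n+1]+a_n*f$ is a supersolution. Monotone iteration gives a solution between them. Convolving the bounds with $s$ proves (a).

**(b)** Differences of solutions satisfy $\delta E_n=\theta_n\,s*(\delta E_{n-1}+\delta E_{n+1})$, where $\theta_n\in[0,1]$ is the mean of $F'$ between the two values of $\hat E_n$. Apply the principle to $z_0=2\|s*\delta f\|$ and $z_n=\|\delta E_n\|$, with constant $\omega_n$.

**(c)** By (a), $1-\theta_n\le e^{-2nh}$. Take $z_n=\|\delta E_n-a_n*\delta f\|$, $t_n=1$, $b_n=e^{-2nh}\|\delta f\|$ and $\omega_n=2\sum_j\min(n,j)b_j$.

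**(d)** Choose $N_0$ with $2\ln N_0\ge M$, and put $N=n+N_0$. Superscripts $H$ and $0$ denote the field. For sources in $[0,MT]$, comparison gives $2T\ln[n+1]\le E^H_n\le2T\ln[N]$. Since $F'(\hat E_n)=1-e^{-E_n/T}$,

$$
1-(n+1)^{-2}\le\theta_n^H\le1-[N]^{-2},
$$

and $F''\le1/(T(n+1)^2)$ on the range of $\hat E_n$. These bounds also hold at zero field, where $[N]=N$.

Let $U_n=E_n^H[f_0]-E_n^0[f_0]$, which is nonnegative by comparison. Because $F$ is convex, its increments at $\hat E^0_n$ are no larger than those at the larger constant solution. Hence $2T\ln N+U_n$ is a subsolution at field $H$, and

$$
0\le U_n\le2T\ln\frac{[N]}N\le\tfrac13TN^2h^2 .
$$

This proves the first claim.

Now put $V^H_n=E^H_n[f_1]-E^H_n[\tilde f_1]$ and $V^0_n=E^0_n[f_0]-E^0_n[\tilde f_0]$. The preceding bounds and (b) show that their mean slopes satisfy

$$
|\theta_n^H-\theta_n^0|\le C\min(h^2,N^{-2}).
$$

Differentiating the constant solution in $N_0$ shows that $\coth Nh$ solves the linear recursion with $t_n=1-[N]^{-2}$. Therefore

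$$
\|V_n^H\|\le\eta\,\frac{\coth Nh}{\coth N_0h}\le C\eta\,(h+N^{-1}).
$$

It follows that $z_n=\|V_n^H-V_n^0\|$ obeys the hypothesis of the principle, with $t_n=1-N^{-2}$ and $b_n=C\eta h^2/N$. The sequence $\omega_n=z_0+C\eta h^2N$ satisfies the reverse inequality. Convolving the resulting bound for $n=1$ with $s$ proves the second claim. ∎

## Appendix C: The susceptibility estimate

Let $H=hT$ with $h\le1$, and let $\delta$ denote the difference between field $H$ and field zero. We use the notation of the proof of Theorem 2, where now $\tau\le2T$.

Lemma 2(d) and the contraction property show that $\delta w$, $\delta\varepsilon$ and $\delta\varepsilon^J$ are $O(Th^2)$. Thus

$$
|\delta D|,\ |\delta D^J|\le CTh^2W,\qquad|\delta\theta|\le Ch^2W .
$$

The first equation of (6) and Lemma 2(b) improve the bound on $\delta w$ to $O(T^2h^2)$. Hence $s*\delta G=O(T^2h^2s)$.

Put $X=\delta D-\delta D^J=\theta^H\delta\Delta+\Delta^0\delta\theta$. By (24), Lemma 2(d) applies with $\eta=O(T^3)$ and gives

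$$
|\delta\Delta|\le Ch^2(T^2s+T^3)+\tfrac12\|X\|.
$$

Consequently $|X|\le Ch^2(T^3+s^3)W+\frac12\theta^H\|X\|$. Since $\theta^H\le\min(1,CW)$, we find first $\|X\|=O(h^2T^3)$ and then $\int s|X|=O(h^2T^4)$.

For $\mu\le\mu_-/2$, repeat the pressure calculation of Theorem 2, with $\bar\vartheta$ now the mean slope between the two fields. Both values of $\kappa$ lie within $O(T^2)$ of $\kappa^c$, so the bounds on $\bar Z-Z$ are unchanged. By Lemma 2(a)–(c), the terms neglected in (7) and (10) change by $O(h^2e^{-c/T})$. Therefore

$$
\delta p=\bar Z\int s\,\delta D+O(h^2T^4)=\bar Z\,\delta\Pi_J+O(H^2T^2).
$$

For $\mu\ge\mu_-/2$ the same formula follows from (8), since $\delta F(\kappa)=O(h^2e^{-c/T})$. Finally, $\delta\Pi_J=O(H^2)$. Dividing by $H^2/2$ and letting $H\to0$ proves the claims for $\chi$. ∎
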